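\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\OP}{O_{\mathbb{P}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\mecs}{\mathit{mecs}}
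\newcommand{\Term}{\mathit{Term}}
\newcommand{\rank}{\mathit{rank}}

\title{Asymptotic Complexity Estimates for VASS MDPs\\ via Flows and Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ajdar\'ow and Ku\v{c}era gave two theorems about the asymptotic complexity of Markov decision processes over vector addition systems with states: a dichotomy between linear and at least quadratic growth for DAG-like systems, and a full classification in dimension one. We give short, self-contained proofs of both, based on Farkas' lemma and the maximal inequalities of Ville and Kolmogorov. One concave potential replaces the decomposition of strategies used in dimension one. The dichotomy is obtained without the DAG-like assumption, as those authors conjectured. The printed statements require two corrections, which we justify by a counterexample.
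\end{abstract}

\section{Introduction}

A vector addition system with states (VASS) is a finite graph whose transitions add integer vectors to a tuple of counters. A computation terminates when a counter becomes negative. VASS serve as abstractions of programs with integer variables, and one wants to know how the running time and the counter values grow when all counters start at~$n$. Several such questions can be answered in polynomial time by linear programming \cite{BCKNVZ,Zuleger}.

Probabilistic programs lead to Markov decision processes over VASS (VASS MDPs). Br\'azdil et al.~\cite{BCKNV} studied when their expected termination time is linear. Ajdar\'ow and Ku\v{c}era~\cite{AK} replaced expectations with \emph{estimates}, which are bounds holding with probability tending to one. The probability is conditioned on the \emph{type} of a computation, i.e., its sequence of maximal end components (MECs). Later, Ajdar\'ow determined the polynomial estimates of strongly connected VASS MDPs \cite{Ajd25} and studied polynomiality in general VASS MDPs \cite{Ajd26}. These two papers use estimates without types and develop further machinery for higher degrees.

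\medskip\noindent\textbf{Our Contribution:}
We give simpler proofs of both main results of \cite{AK}.
\begin{itemize}
\item \emph{The linear/quadratic dichotomy} (Theorem~\ref{thm-dichotomy}). The proof in \cite{AK} takes its lower bound from the concentration analysis of \cite{BCKNV} and combines the MECs by induction. We prove the lower bound directly, by applying Kolmogorov's inequality to transition counts. For the upper bound, one supermartingale covers the whole type. Neither argument needs a DAG-like MEC decomposition, which confirms the conjecture closing Section~4 of \cite{AK}.
\item \emph{The classification in dimension one} (Theorem~\ref{thm-onedim}). The proof in \cite{AK} decomposes a strategy into interleaved memoryless strategies, simulates them in an extended VASS MDP, and analyzes truncated random walks. We replace all of this with the one-step calculation in Lemma~\ref{lem-potential}. It yields explicit tail bounds and a classification for each individual type.
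\end{itemize}
Read literally, both theorems of \cite{AK} are false. One must exclude conditioning on a type whose probability vanishes as $n\to\infty$, and one must amend the claims about transitions outside the MECs of the type. Section~\ref{sec-measures} states these corrections and shows why they are needed. No other part of the statements is weakened.

Several ingredients come from earlier work. Lemma~\ref{lem-dual}, which we reprove, is the duality of \cite{Zuleger} in the form given to it for MDPs in \cite{AK}. Discarding pumped counters MEC by MEC and detecting components of constant rank are also ideas of \cite{AK}; such components are zero end components in the sense of \cite{BBDGS}. Martingales obtained from linear programs are standard for one-counter MDPs \cite{BBEK}. Executing a flow in many long rounds goes back to \cite{BCKNVZ,BCKNV}, and iterating its components by excursions appears in \cite{Ajd25}. Quadratic potentials are the classical tool for the gambler's ruin, and \cite{AK} uses one for an auxiliary random walk. Square-root tail bounds are known for supermartingales that fluctuate in every step \cite{HFC}. Our simplification is to apply the quadratic potential to the VASS MDP itself, with a bounded correction for the steps that do not fluctuate.

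\section{Preliminaries}

For random variables $X_n$, we write $X_n=\OP(f(n))$ if $\sup_n\prob[|X_n|>Kf(n)]\to0$ as $K\to\infty$. Such bounds survive conditioning on events whose probabilities are bounded away from zero. We use the following textbook facts \cite{Schrijver,Durrett}.
\begin{itemize}
\item \emph{Farkas' lemma.} If $V$ is a subspace of $\Q^J$ and $j\in J$, then $V$ or $V^\perp$ contains a non-negative vector whose $j$-th entry is positive. Linear programming finds one in polynomial time.
\item \emph{Ville's inequality.} A non-negative supermartingale satisfies $\prob[\sup_jX_j\ge K]\le\E[X_0]/K$.
\item \emph{Kolmogorov's inequality.} Independent variables $Y_1,\dots,Y_m$ of mean zero satisfy
$\prob[\max_j|Y_1+\dots+Y_j|\ge K]\le\sum_j\mathrm{Var}(Y_j)/K^2$.
\item \emph{Finite Markov chains.} The time to hit a set reachable from all states has finite moments. Suppose the chain is irreducible with invariant measure $\mu$. An \emph{excursion} from $s$, i.e., a run until the first return to $s$, makes $\mu(q)/\mu(s)$ steps from $q$ in expectation. The frequencies of transitions converge almost surely to their stationary probabilities.
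\end{itemize}

\subsection{VASS Markov Decision Processes}

A \emph{$d$-dimensional VASS MDP} $\A$ has a finite set $Q$ of states and a finite set $T\subseteq Q\times\Z^d\times Q$ of transitions $t=(p,\bu_t,q)$. Each state has an outgoing transition and is either \emph{nondeterministic} or \emph{probabilistic}. A probabilistic state carries a positive rational distribution on its outgoing transitions. Numbers are encoded in binary, and $U\ge1$ bounds the absolute values of all updates.

In nondeterministic states, the next transition is chosen by a \emph{strategy} $\sigma$, which may randomize and depend on the history. Adding up the updates gives an infinite \emph{computation} $p_0\bv_0,p_1\bv_1,\dots$, and $\Term\le\infty$ is the first $j$ for which $\bv_j$ has a negative entry. We write $\prob^\sigma_{p\bn}$ for the distribution of computations starting in $p$ with all counters equal to $n\ge1$.

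It is convenient to treat both kinds of states alike. An \emph{action} is either the distribution of a probabilistic state or the Dirac distribution on a transition leaving a nondeterministic state. Each transition $t$ belongs to exactly one action $a_t$. For a function $g$ on $T$ and a function $\bz$ on $Q$, put
\[
\E_a[g]=\sum_t a(t)g(t),\qquad \nabla\bz(p,\bu,q)=\bz(q)-\bz(p).
\]

An \emph{end component} (EC) is a non-empty set of actions whose transitions form a strongly connected graph. \emph{Playing uniformly} in an EC means choosing uniformly among its actions at the current state; this gives an irreducible Markov chain. The maximal ECs (MECs) have disjoint sets of states. They are computable in polynomial time, also within any prescribed set of actions \cite{BK}. Actions and transitions belonging to no MEC are \emph{transient}. We call $\A$ \emph{DAG-like} if no two different MECs are reachable from each other.

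\section{Asymptotic Complexity Measures for VASS MDPs}
\label{sec-measures}

The \emph{termination complexity} of a computation is $\calL=\Term$. Its \emph{counter complexity} is $\calC[c]=\sup_{j<\Term}\bv_j(c)$, and its \emph{transition complexity} $\calT[t]$ counts the occurrences of $t$ in the first $\Term$ steps. Thus $\calL=\sum_t\calT[t]$. We use $\F$ for any of these functions.

Given a finite or infinite path, delete the states outside MECs, replace the others with their MECs, and merge consecutive repetitions. The result is denoted by $\mecs$. A \emph{type} is a finite non-empty sequence $\beta=M_1,\dots,M_k$ arising in this way, and we also write $\beta$ for the event $\mecs=\beta$. Its \emph{weight} is the product of the maximal probabilities of moving from $M_i$ to $M_{i+1}$ without meeting a third MEC. Every type has positive weight.

\begin{definition}
\label{def-estimates}
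A state $p$ and strategies $\sigma_1,\sigma_2,\dots$ are \emph{admissible} for $\beta$ if $\inf_n\prob^{\sigma_n}_{p\bn}[\beta]>0$. A function $f\colon\N\to\N$ is
\begin{itemize}
\item a \emph{lower estimate} of $\F$ for $\beta$ if, for each $\varepsilon>0$, some admissible choice satisfies
$\prob^{\sigma_n}_{p\bn}[\F\ge f(n)^{1-\varepsilon}\mid\beta]\to1$;
\item an \emph{upper estimate} of $\F$ for $\beta$ if, for each $\varepsilon>0$, every admissible choice satisfies
$\prob^{\sigma_n}_{p\bn}[\F\ge f(n)^{1+\varepsilon}\mid\beta]\to0$.
\end{itemize}
An estimate is \emph{tight} if it is both. If no upper estimate exists, $\F$ is \emph{unbounded} for $\beta$.
\end{definition}

Admissibility is our first correction. In \cite{AK}, the probabilities $\prob^{\sigma_n}_{p\bn}[\beta]$ need only be positive. This makes no difference for strongly connected $\A$. In general, however, it lets a strategy complete the type only after an arbitrarily unlikely event.

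The second correction concerns a transition $t$ in no MEC of $\beta$. Then $n$ is not a lower estimate of $\calT[t]$, so the dichotomy can only assert an upper estimate. If $t$ belongs to another MEC, then $\calT[t]=0$ on $\beta$, which is how we read the ``tight estimate $0$'' of \cite{AK}. If $t$ is transient, the upper estimate $k$ claimed in \cite{AK} fails, and we prove an exponential tail bound instead.

\begin{example}
Take one counter and nondeterministic states $s_0,\dots,s_3$, each with a loop of update $-1$. Add $s_0\to s_1\to q_1$. The state $q_1$ tosses a fair coin between a loop $\ell$ of update $u$ and a move to $q_2$. The nondeterministic state $q_2$ can move to $s_3$ or $q_3$, and $q_3$ tosses a fair coin between $s_1$ and $s_2$. Unspecified updates are zero. The MECs $M_i$ are the loops at $s_i$, and the system is DAG-like. Let $\beta=M_0,M_1,M_2$ and let $t$ be the loop at $s_1$. We first drop admissibility.

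Let $u=1$. A strategy can go straight to $q_1$, and escape from $q_2$ to $s_3$ on its first visit unless the counter has reached a prescribed value $K(n)$. Otherwise it heads for $s_2$, executing $t$ exactly $K(n)$ times on its first return to $s_1$. Then $\prob[\calT[t]\ge K(n)\mid\beta]=1/2$, so $\calT[t]$ has no upper estimate. But under every strategy, the first visit to $q_3$ leads equally often to $s_2$ and to $s_1$, and $\calT[t]>n+1$ requires the latter. Hence $\prob[\calT[t]>n+1\mid\beta]\le1/2$, so $n^2$ is not a lower estimate. The dichotomy fails.

Let $u=-1$. Then $\calT[\ell]\le n+1$. Escaping to $s_3$ unless $\ell$ was executed at least $n$ times shows that $n$ is a tight estimate of $\calT[\ell]$ for $\beta$. As $\ell$ is transient, this fits none of the cases in the classification of \cite{AK}.

Finally, even admissible strategies make $\calT[\ell]$ exceed any given constant with probability bounded away from zero for large $n$. So no constant is an upper estimate of $\calT[\ell]$.
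\end{example}

\section{The Linear/Quadratic Dichotomy}

The goal of this section is the following theorem.

\begin{theorem}
\label{thm-dichotomy}
Let $\A$ be a VASS MDP, $\beta$ a type, and $\F$ one of $\calL$, $\calC[c]$, $\calT[t]$. Either $n$ is an upper estimate of $\F$ for $\beta$, or $n^2$ is a lower estimate of $\F$ for $\beta$. In the first case $n$ is tight, unless $\F=\calT[t]$ and $t$ belongs to no MEC of $\beta$. The cases can be distinguished in time polynomial in the size of $\A$ and the length of $\beta$.
\end{theorem}

If $\A$ is DAG-like, types have length at most $|Q|$, so the time is polynomial in the size of $\A$.

\subsection{Flows and Ranking Functions}

A \emph{flow} on a set $S$ of actions is a vector $\bx\in\Q_{\ge0}^S$, extended by zero outside $S$, such that inflow equals outflow at every state when each transition $t$ carries $\bx(t)=\bx(a_t)\,a_t(t)$. Its \emph{effect} is $\Delta(\bx)=\sum_t\bx(t)\bu_t$.

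Each transition with positive flow lies on a cycle of such transitions. Hence the actions with positive flow form state-disjoint ECs, the \emph{components} of $\bx$. Choosing actions with probabilities proportional to $\bx$ turns each component into an irreducible Markov chain. The outflow $\mu(p)$ of the states $p$ is an invariant measure of this chain.

\begin{lemma}
\label{lem-dual}
Given a set $S$ of actions and a set $I$ of counters, one can compute in polynomial time a flow $\bx$ on $S$, a vector $\by\in\Q^d_{\ge0}$ vanishing outside $I$, and $\bz\in\Q^Q_{>0}$ such that, for $r(t)=\by\cdot\bu_t+\nabla\bz(t)$,
\begin{itemize}
\item[(a)] every $c\in I$ satisfies $\Delta(\bx)(c)\ge0$, strictly if $\by(c)=0$;
\item[(b)] every $a\in S$ satisfies $\E_a[r]\le0$, strictly if $\bx(a)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
As $\by\in\Q^I$ and $\bz\in\Q^Q$ range over vectors of arbitrary signs, the vectors $((-\E_a[r])_{a\in S},\by)$ form a subspace $V$ of $\Q^S\times\Q^I$. A pair $(\bx,\bw)$ is orthogonal to $V$ exactly when $\bx$ balances inflow and outflow and $\bw$ is the restriction of $\Delta(\bx)$ to $I$. Apply Farkas' lemma to every coordinate, and add up the vectors obtained in $V$ and in $V^\perp$ separately. Both sums are non-negative, and each coordinate is positive in one of them. This gives (a) and (b). Adding a constant to $\bz$ makes it positive without changing $r$.
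\end{proof}

Both $\bx$ and the pair $(\by,\bz)$ may be rescaled by positive factors. The case without counters is already useful.

\begin{lemma}
\label{lem-transient}
For every set $S$ of actions there is $h\colon Q\to\Q_{>0}$ such that $\E_a[\nabla h]\le0$ for all $a\in S$, and $\E_a[\nabla h]\le-1$ for all $a\in S$ lying in no EC contained in $S$. Moreover, there is a constant $b$ such that, under every strategy, at least $i$ transient steps occur with probability at most $2^{-\lfloor i/b\rfloor}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem-dual} with $I=\emptyset$. Since $\bx$ vanishes outside the ECs contained in $S$, a multiple of $\bz$ serves as $h$. If $S$ contains all actions, then $h(p_j)$ plus the number of transient steps so far is a non-negative supermartingale. Take an integer $b\ge2\max h$. By Ville's inequality, after any history, $b$ further transient steps occur with probability at most $1/2$.
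\end{proof}

We can now describe the algorithm. Fix $\beta=M_1,\dots,M_k$ and let $I_0$ contain all counters. For $i=1,\dots,k$, let $S_i$ consist of the actions of $M_i$ and all transient actions. Apply Lemma~\ref{lem-dual} to $S_i$ and $I_{i-1}$ to obtain $\bx_i,\by_i,\bz_i$, and put
\[
I_i=\{c\mid\by_i(c)>0\}\subseteq I_{i-1}.
\]
Flows vanish on transient actions, so $\bx_i$ is a flow on $M_i$. We show that the counters in $I_k$ are linear and the others are at least quadratic.

\subsection{The Linear Upper Estimate}

\begin{lemma}
\label{lem-upper}
If $c\in I_k$, then $\prob^\sigma_{p\bn}[\calC[c]\ge K\text{ and }\beta]=O(n/K)$, uniformly in $p$ and $\sigma$.
\end{lemma}

\begin{proof}
The sets $I_i$ decrease and the $\bz_i$ are positive. By successive rescaling we may therefore assume $\by_1\ge\dots\ge\by_k$ and $\bz_1\ge\dots\ge\bz_k$. Put
\[
\rank_i(q\bv)=\by_i\cdot\big(\bv+(U,\dots,U)\big)+\bz_i(q).
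\]
Up to and including time $\Term$, we have $\rank_1\ge\dots\ge\rank_k\ge0$.

Let $X_j=\rank_i(p_j\bv_j)$, where $i$ is the largest index such that $\mecs(p_0,\dots,p_j)$ begins with $M_1,\dots,M_i$, and $i=1$ if there is none. Stop this process at $\Term$, or as soon as $\mecs(p_0,\dots,p_j)$ is not a prefix of $\beta$. Before stopping, the current state is in $M_i$ or in no MEC, so the next action is in $S_i$ and does not increase $\rank_i$ in expectation. An increase of $i$ can only lower the value. Hence the stopped process is a non-negative supermartingale with $X_0=O(n)$. On the event in question it reaches $\by_k(c)K$, and Ville's inequality applies.
\end{proof}

\subsection{The Quadratic Lower Estimate}

A \emph{phase} in a MEC $M$ is a strategy that can start in any state of $M$, uses only actions of $M$, and stops almost surely. Phases disregard termination; we check separately that the counters stay non-negative.

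\begin{lemma}
\label{lem-pump}
Let $\bx\in\N^M$ be a flow on a MEC $M$. For each $m\ge1$ there is a phase in $M$ that takes $\OP(m^2)$ steps and changes the counters by $m^2\Delta(\bx)+\OP(m)$. If $\Delta(\bx)(c)\ge0$, the largest drop of $c$ below its starting value is $\OP(m)$.
\end{lemma}

\begin{proof}
Fix a state $s_B$ in each component $B$ of $\bx$. The phase consists of $m$ \emph{rounds}. In a round, we take the components in turn, play uniformly in $M$ until $s_B$ is reached, and perform $m\,\mu(s_B)$ excursions from $s_B$ in the Markov chain of $B$. We finish the round by playing uniformly in $M$ until we are in the starting state.

Let $N_j\in\N^T$ count the transitions of round $j$. These vectors are independent and identically distributed. An excursion from $s_B$ executes a transition $t$ of $B$ exactly $\bx(t)/\mu(s_B)$ times in expectation. A round consists of $O(m)$ excursions and $O(1)$ connecting walks, all independent and with bounded second moments. So $N_j(t)$ has mean $m\bx(t)+O(1)$ and variance $O(m)$. Kolmogorov's inequality gives
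\[
D:=\max_{j\le m}\|N_1+\dots+N_j-jm\bx\|_\infty=\OP(m).
\]
Transition counts never decrease. Therefore, at \emph{every} moment of round $j$, the counts since the start of the phase are within $D+O(m)$ of $jm\bx$. The counter change is then within $O(D+m)$ of $jm\Delta(\bx)$. All three claims follow.
\end{proof}

Given one phase in each $M_i$, we \emph{follow} $\beta$ in this way. We start in $M_1$. After phase $i<k$, we make a \emph{transfer}: we choose uniformly among all available actions until a MEC other than $M_i$ is entered. If it is $M_{i+1}$, we run phase $i+1$; otherwise the computation is not of type $\beta$. After phase $k$, we stay in $M_k$ forever.

As $\beta$ is a type, each transfer succeeds with probability bounded away from zero. It takes $\OP(1)$ steps, because every state can reach a MEC and $M_i$ can reach $M_{i+1}$. In particular, the resulting strategies are admissible however the phases depend on $n$.

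\begin{lemma}
\label{lem-lower}
Let $\bx_1,\dots,\bx_k$ be any flows on $M_1,\dots,M_k$ such that, for every counter $c$, the sequence $\Delta(\bx_1)(c),\dots,\Delta(\bx_k)(c)$ is zero or its first non-zero entry is positive. Then $n^2$ is a lower estimate of $\calC[c]$ for $\beta$ whenever the sequence of $c$ is not zero.
\end{lemma}

\begin{proof}
Rescale the flows to be integral. Let $0<\varepsilon<1$ and $m_i=\lfloor n^{1-i\varepsilon/(k+1)}\rfloor$ for $i\le k+1$, so that $m_1=o(n)$ and $m_{i+1}=o(m_i)$. Follow $\beta$ using the phases of Lemma~\ref{lem-pump} for $\bx_i$ and $m_i$, and condition on $\beta$.

A counter with zero sequence stays above $n-\OP(m_1)$ through phase $k$. Suppose the first non-zero entry for $c$ has index $i$. Then $c$ stays above $n-\OP(m_1)$ through phase $i$. The remaining phases and transfers take $\OP(m_{i+1}^2)$ steps. So from the end of phase $i$ to the end of phase $k$, the value of $c$ is at least
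\[
\big(n-\OP(m_1)\big)+\big(m_i^2\Delta(\bx_i)(c)-\OP(m_{i+1}^2)\big).
\]
With probability tending to one, the first bracket is positive and the second exceeds $n^{2(1-\varepsilon)}$. Thus, with probability tending to one, all phases end before termination and $\calC[c]\ge n^{2(1-\varepsilon)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dichotomy}]
Consider the flows computed by the algorithm. If $c\in I_k$, all $\Delta(\bx_i)(c)$ are non-negative by Lemma~\ref{lem-dual}(a). If $c\in I_{i-1}\setminus I_i$, the first $i$ of them are non-negative and the $i$-th is positive. Hence Lemma~\ref{lem-lower} gives the lower estimate $n^2$ for every $c\notin I_k$, and Lemma~\ref{lem-upper} gives the upper estimate $n$ for every $c\in I_k$.

For $\F=\calL$ or $\F=\calT[t]$, add a \emph{step counter} $c'$ incremented by every transition or by $t$ alone, respectively. Then $\calC[c']-n\le\F\le\calC[c']-n+1$, so both estimates carry over.

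It remains to see that $n$ is a lower estimate. We always have $\calC[c]\ge n$ and $\calL\ge n/U$. If $t$ belongs to $M_i$, follow $\beta$ with just one non-empty phase, playing uniformly in $M_i$ until $t$ has occurred $\lceil n^{1-\varepsilon}\rceil$ times, where $0<\varepsilon<1$. This takes $\OP(n^{1-\varepsilon})$ steps, so it precedes termination with probability tending to one.
\end{proof}

\section{One-Dimensional VASS MDPs}

With a single counter, the dichotomy can be refined to a complete classification.

\begin{theorem}
\label{thm-onedim}
Let $\A$ be a VASS MDP with one counter $c$, and let $t$ be a transition. In each of the following lists at least one case holds, and each case is decidable in polynomial time.
\begin{itemize}
\item The counter complexity $\calC[c]$
\begin{itemize}
\item is unbounded for some type of length one;
\item has tight estimate $n$ for all types.
\end{itemize}
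\item The transition complexity $\calT[t]$
\begin{itemize}
\item is unbounded for some type of length one;
\item is unbounded for some type of positive weight;
\item has tight estimate $n^2$ for some type of length one;
\item has tight estimate $n$ for all types containing $M$ and vanishes on all other types, where $t$ belongs to the MEC $M$;
\item satisfies $\prob^\sigma_{p\bn}[\calT[t]\ge i]\le2^{-\lfloor i/b\rfloor}$ for all $\sigma,p,n,i$, where $t$ is transient and $b$ depends only on $\A$.
\end{itemize}
\item The termination complexity $\calL$
\begin{itemize}
\item is unbounded for some type of length one;
\item has tight estimate $n^2$ for some type of length one;
\item has tight estimate $n$ for all types.
\end{itemize}
\end{itemize}
\end{theorem}

Call a MEC \emph{increasing} if it carries a flow of positive effect. Let $S$ consist of all actions that belong to no increasing MEC, and fix $\bx,\by,\bz$ given by Lemma~\ref{lem-dual} for $S$ and $\{c\}$. The flow $\bx$ is the sum of its restrictions to the non-increasing MECs. Their effects are at most zero while $\Delta(\bx)\ge0$, so all these effects are zero. Lemma~\ref{lem-dual}(a) now forces $\by(c)>0$.

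Rescale and shift so that $\by(c)=1$ and $\bz\ge U$. The \emph{rank}
\[
R_j=\bv_j(c)+\bz(p_j)
\]
is non-negative for $j\le\Term$. A transition $t$ changes it by $r(t)$, and $\E_a[r]\le0$ for all $a\in S$. An action of $S$ is \emph{flat} if $r$ vanishes on all its transitions, and \emph{idle} if it lies in an EC consisting of flat actions. The increasing MECs, the flow $\bx$, and the idle actions are computable in polynomial time by linear programming and MEC decomposition. They determine the estimates for every type.

\begin{proposition}
\label{prop-types}
The following holds for every type $\beta=M_1,\dots,M_k$.
\begin{enumerate}
\item If some $M_j$ is increasing, $\calC[c]$ is unbounded. Otherwise it has tight estimate $n$.
\item Let $t$ belong to a MEC of $\beta$, and let $M_i$ be the last occurrence of this MEC. If $a_t$ is idle or one of $M_1,\dots,M_i$ is increasing, $\calT[t]$ is unbounded. Otherwise it has tight estimate $n^2$ if $\bx(t)>0$, and $n$ if $\bx(t)=0$.
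\item If some $\calT[t]$ in item~2 is unbounded, so is $\calL$. Otherwise the largest of their tight estimates is a tight estimate of $\calL$.
\end{enumerate}
\end{proposition}

\subsection{A Concave Potential}

The main task is the quadratic upper estimate. A non-flat action decreases a strictly concave increasing function of the rank in expectation, even if its drift is zero. Flat actions leave this function unchanged, but those that are not idle decrease the function $h$ of Lemma~\ref{lem-transient}. We add the two functions.

Let $\tau$ be the first time the computation terminates or is in a state of an increasing MEC. The first $\tau$ steps use only actions of $S$. Let $\calT_\tau[t]$ count the occurrences of $t$ among them.

\begin{lemma}
\label{lem-potential}
Let $a_t\in S$. Uniformly in $\sigma$, $p$, and $n,K\ge1$, each of the following events has probability $O(n/K)$ under $\prob^\sigma_{p\bn}$:
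\begin{itemize}
\item[(a)] $R_j\ge K$ for some $j\le\tau$;
\item[(b)] $\calT_\tau[t]\ge K$, provided $\bx(t)=0$;
\item[(c)] $\calT_\tau[t]\ge K^2$, provided $a_t$ is not idle.
\end{itemize}
\end{lemma}

\begin{proof}
Stop all processes at $\tau$. Then $R_j$ is a non-negative supermartingale with $R_0=O(n)$, and Ville's inequality gives (a). If $\bx(t)=0$, then $\E_{a_t}[r]<0$ by Lemma~\ref{lem-dual}(b). So $R_j/|\E_{a_t}[r]|$ plus the number of occurrences of $t$ so far is also a non-negative supermartingale, which gives (b).

For (c), we may assume $R_0<K$, as the bound is trivial otherwise. Stop also when $R_j\ge K$. The rank then stays in $[0,H]$, where $H=K+\max|r|$. On this interval, $\varphi(R)=R(2H-R)$ is non-negative, and every $a\in S$ satisfies
\[
\E_a[\varphi(R+r)-\varphi(R)]=2(H-R)\,\E_a[r]-\E_a[r^2]\le-\E_a[r^2].
\]
Let $h$ be given by Lemma~\ref{lem-transient} for the set of flat actions. Choose $\lambda>0$, depending only on $\A$, such that $\lambda\E_a[r^2]\ge1+\E_a[\nabla h]$ for all non-flat $a\in S$. The expected change of
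\[
V_j=\lambda\varphi(R_j)+h(p_j)
\]
is then at most $-1$ under non-flat actions, by the choice of $\lambda$. By the choice of $h$, it is at most $-1$ under flat actions that are not idle, and at most $0$ under idle actions.

Hence $V_j$ plus the number of non-idle steps so far is a non-negative supermartingale. It starts at $O(nK)$, so it reaches $K^2$ with probability $O(n/K)$. By (a), the additional stopping rule also applies only with probability $O(n/K)$.
\end{proof}

\subsection{The Classification}

\begin{proof}[Proof of Proposition~\ref{prop-types}]
\emph{Upper estimates.} If no $M_j$ is increasing, then $\tau=\Term$ on $\beta$, and Lemma~\ref{lem-potential}(a) gives the upper estimate in item~1. If none of $M_1,\dots,M_i$ is increasing, then $\calT[t]=\calT_\tau[t]$ on $\beta$, and parts (b) and (c) give those in item~2. In each case we take $K=n^{1+\varepsilon}$.

\emph{Lower estimates.} The lower estimate $n$ was established in the proof of Theorem~\ref{thm-dichotomy}. If $\bx(t)>0$, add a step counter for $t$. The restriction of $\bx$ to $M_i$ has effect zero on $c$ and positive effect on the step counter. Lemma~\ref{lem-lower}, with zero flows at the other positions, gives the lower estimate $n^2$.

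\emph{Unboundedness.} Let $N=N(n)\ge1$ be an arbitrary integer function. It suffices to follow $\beta$ so that $\F\ge N$ with conditional probability tending to one. Phases not described below are empty.

Suppose $a_t$ is idle. In $M_i$, walk to an EC of flat actions containing $a_t$, and play uniformly there until $t$ has occurred $N$ times. The rank is constant in this EC, so the counter stays above $n-\OP(1)$ until then, regardless of $N$.

Suppose $M_j$ is increasing. A flow of positive effect has a component of positive effect, and in its Markov chain the counter almost surely tends to infinity. In $M_j$, walk to this component and run its chain until the counter is at least $nN$. The largest drop of the counter along the entire infinite run of the chain is almost surely finite, and its distribution does not depend on $n$ or $N$. So $\calC[c]\ge nN$ with probability tending to one. If $t$ belongs to $M_i$ with $i\ge j$, subsequently play uniformly in $M_i$ until $t$ has occurred $N$ times. This takes $\OP(N)$ further steps, so it precedes termination with probability tending to one.

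Finally, item~3 follows from $\calL=\sum_t\calT[t]$. The transient transitions contribute $\OP(1)$ by Lemma~\ref{lem-transient}, and the MECs outside $\beta$ contribute nothing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-onedim}]
The types of length one are the single MECs, so Proposition~\ref{prop-types} decides all cases concerning them. If there is no increasing MEC, $\calC[c]$ has tight estimate $n$ for all types; otherwise it is unbounded for such a MEC. Likewise, $\calL$ has tight estimate $n$ for all types unless some MEC is increasing, contains an idle action, or contains a transition with positive flow in $\bx$. For such a MEC, $\calL$ is unbounded or has tight estimate $n^2$.

For transient $t$, exactly the last case for $\calT[t]$ holds, by Lemma~\ref{lem-transient}. Let $t$ belong to a MEC $M$. Then $\calT[t]$ vanishes on types avoiding $M$. It is unbounded for some type exactly when $a_t$ is idle or $M$ is reachable from an increasing MEC, possibly $M$ itself. This can be checked by graph search. Otherwise, all types containing $M$ have the same tight estimate, namely $n^2$ if $\bx(t)>0$ and $n$ if $\bx(t)=0$.
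\end{proof}

\section{Conclusions}

Both theorems follow from the two sides of one linear duality. Flows describe what a strategy can repeat almost quadratically often, and the dual potentials bound all strategies at once. The upper bounds in Lemmas~\ref{lem-upper} and~\ref{lem-potential} involve no conditioning, so they also apply to types whose probability decays as $n^{-o(1)}$.

The concave potential relies on a single rank controlling termination. It would be interesting to know whether similar potentials can shorten the analysis of higher polynomial degrees in \cite{Ajd25,Ajd26}.

\end{document}
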